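\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CU}{\mathcal U}
\newcommand{\hor}{\Omega_{\rm hor}}
\newcommand{\extd}{\mathrm d}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\s}[1]{_{(#1)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tor}{\mathrm{Tor}}
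\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Dur}{\DJ ur\dj evi\'c}
\newcommand{\Cac}{\'Ca\'ci\'c}

\begin{document}

\begin{center}
{\LARGE GLUING QUANTUM DIFFERENTIALS\\[4pt] ON PRINCIPAL BUNDLES TO ALL ORDERS}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
The Brzezi\'nski--Majid construction of first order calculi on a quantum principal bundle is extended to a classification in all degrees. We give necessary and sufficient conditions for prescribed horizontal forms and a prescribed exterior algebra on the fibre to fit together, without assuming a regular connection. The higher conditions are indexed by a quotient of $\Tor_3$ of the algebra of invariant forms, and every degree in which this quotient is nonzero carries an actual obstruction. Examples include the $q$-monopole and a calculus on $\C^5$ for which no finite order suffices.
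\end{quote}

\section{Introduction}

A differential calculus on the total space $P$ of a quantum principal bundle has to be compatible with calculi on the base $M$ and on the structure quantum group $H$. Brzezi\'nski and Majid showed in \cite[Theorem~3.2]{BM98} how to assemble one from horizontal 1-forms, a bicovariant calculus on $H$ and a connection. Their theorem gives a sufficient condition and concerns 1-forms only. It leaves open which calculi arise in this way, and whether a given exterior algebra on the base can be carried to the total space without collapsing. We answer both questions here.

The strongest results known to us assume a {\em regular} connection, that is, one whose covariant derivative obeys the Leibniz rule on horizontal forms. \Dur{} \cite{Dur94,Dur97} constructs a calculus in all degrees from such a connection when its curvature vanishes on the ideal $\CQ$ defining the fibre calculus. \Cac{} \cite{Cac21} classifies the calculi admitting a connection of this kind up to degree two, and studies $U(1)$-bundles further in \cite{Cac23}. Del Donno, Latini and Weber \cite{DLW} show that the coaction extends to the maximal prolongation of a first order bundle, but this gives no control over the forms which result on the base. The recent construction in \cite{Bha} is again of first order. Neither regularity nor the curvature condition is necessary, as we shall see.

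Our main result, in Section~3, describes all calculi on $P$ having given horizontal forms and any given bicovariant exterior algebra on $H$. For the maximal prolongation of a first order calculus on $H$ it takes the following form (Theorem~\ref{max}). Every such calculus comes from a connection. A connection gives one if and only if it is regular along $\CQ$, its curvature vanishes on a smaller space $\CQ_2\subseteq\CQ$, and certain obstructions $o_n:\CO^n\to\hor^n$, $n\ge3$, vanish. The spaces $\CO^n$ depend only on the fibre and are quotients of $\Tor_3$ of its algebra of invariant forms. When they vanish, a calculus given to second order extends uniquely to all orders. We also deduce that the basic forms are generated by $M$ in all degrees once this is so in degree one. The treatment of syzygies follows the pattern of the Poincar\'e--Birkhoff--Witt theorems in \cite{BG,CS,ASS}, where $\Tor_3$ plays the same role. What the bundle adds is that the coaction and the differential remove many of the Jacobi conditions and make the remaining ones horizontal.

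Section~4 treats $U(1)$-bundles. We find all first order calculi on $U(1)$ whose maximal prolongations fit the standard calculus on the $q$-sphere, and we give a bundle which has a calculus but no regular connection.

One would most like second order, or at least some finite order, to suffice in general. Section~5 shows that this is false and that the bound of Section~3 is exact. For every fibre, in every degree $n$ beyond those of its defining relations with $\CO^n\neq0$, we construct a trivial bundle whose calculi fit together to order $n-1$ and not to order $n$. There is a 13-dimensional calculus on the additive group $\C^5$ for which this happens for infinitely many $n$.

Definitions are collected in Section~2. As in the works cited, the horizontal forms are part of the input. We do not consider $*$-structures. We write $\Delta h=h\s1\tens h\s2$, $\epsilon$ and $S$ for the structure maps of $H$, and $y\s0\tens y\s1$ for a right coaction. A superscript $+$ denotes an augmentation ideal, `dg' means differential graded, and all tensor products and commutators are graded. We work over $\C$, but only the examples depend on the field.

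\section{Preliminaries}

Let $H$ be a Hopf algebra with bijective antipode, and put $\Ad(h)=h\s2\tens(Sh\s1)h\s3$. Throughout, $P$ is a right $H$-comodule algebra with invariant subalgebra $M$, and $P$ is {\em principal}. This means that the canonical map $P\tens_MP\to P\tens H$ is bijective and that $P$ is faithfully flat over $M$. Only flatness is asked in \cite{BM98}. Faithful flatness is the standing hypothesis in \cite{Cac21,DLW}, and it is automatic for trivial bundles and for cosemisimple $H$. We write $h^{[1]}\tens_Mh^{[2]}$ for the preimage of $1\tens h$. This translation map is colinear for $\Ad$ and obeys $p\s0p\s1^{[1]}\tens_Mp\s1^{[2]}=1\tens_Mp$. We use three standard facts.
\begin{itemize}
\item[(P1)] The functor $(\ )\tens_MP$ is an equivalence from right $M$-modules to $H$-covariant right $P$-modules, with inverse given by invariants \cite{Schn}.
\item[(P2)] Every $H$-covariant right $P$-module is injective as an $H$-comodule \cite{Doi,Schn}.
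\item[(P3)] The product $M\tens P\to P$ has a unital, left $M$-linear, colinear section, i.e.\ there is a strong connection \cite{DGH,SS}.
\end{itemize}

By an {\em exterior algebra} $\Omega(H)$ we mean a dg Hopf algebra generated by $\Omega^0(H)=H$. The universal one is denoted $\Omega H$. Its left-invariant forms are the tensor algebra $T$ on $T^1=H^+$, where we identify $h\in H^+$ with $\varpi(h)=(Sh\s1)\extd h\s2$. One has
\begin{equation}\label{MC}
\extd\varpi(h)=-\varpi(h\s1)\varpi(h\s2),\qquad
\Delta\varpi(h)=\varpi(h\s2)\tens(Sh\s1)h\s3+1\tens\varpi(h).
\end{equation}
The adjoint action $t\ra g=(Sg\s1)tg\s2$ preserves $T$ and is right multiplication on $T^1=H^+$. In general
\[
\Omega(H)=\Omega H/\CI=H\tens\Lambda=\Lambda\tens H,\qquad \CI=HI=IH,\qquad \Lambda=T/I,
\]
for a dg ideal $I$ of $T$ stable under $\ra$. Here $\CQ=I^1$ is the $\Ad$-invariant right ideal of the first order calculus \cite{Wor}. We put $V=\Lambda^1=H^+/\CQ$, and write $[t]\in\Lambda$ for the class of $t\in T$ and $[h]\in V$ for that of $\varpi(h)$. We fix a graded linear section $s:\Lambda\to T$ with $s(1)=1$.

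Let $r$, with $1\le r\le\infty$, be least such that $I^{\le r}$ generates $I$ as a dg ideal. The case $r=1$ is the {\em maximal prolongation} of the first order calculus. This and Woronowicz's exterior algebra are both dg Hopf algebras \cite{Brz,Scha}. We shall need
\[
\rho_k(h)=[h\s1]\tens\cdots\tens[h\s k],\qquad R=\rho_2(\CQ),\qquad \CQ_2=\CQ\cap\ker\rho_2 .
\]
When $r=1$, the algebra $\Lambda$ is generated by $V$ with relations $R$.

\begin{defin}
A {\em horizontal datum} is a graded $H$-comodule algebra $\hor=\bigoplus_{n\ge0}\hor^n$ with $\hor^0=P$, together with a differential making its invariant subalgebra $\Omega(M)$ a dg algebra.

A {\em gluing} of $\hor$ with $\Omega(H)$ is a nonnegatively graded dg $\Omega(H)$-comodule algebra $(\Omega(P),\delta)$ whose horizontal forms $\delta^{-1}(\Omega(P)\tens H)$ are identified with $\hor$ as a graded comodule algebra, in such a way that $\extd$ restricts to the given differential on $\Omega(M)$. Gluings are taken up to isomorphisms which are the identity on $\hor$.

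A gluing {\em to order $n$} is a gluing of the datum $\hor/\hor^{>n}$.
\end{defin}

By (P1) we have $\hor=\Omega(M)\tens_MP$. Thus a horizontal datum amounts to a dg algebra on the base and a rule for moving $P$ past it. We do not insist that $\Omega(M)$ be generated by $M$. When it is, $\hor$ is generated as an algebra in degrees $\le1$, and Lemma~\ref{symbol} shows that any gluing is generated by $P$. A gluing is then a complete calculus in the sense of \cite{Dur97,DLW} whose basic forms are exactly $\Omega(M)$.

A {\em covariant derivative} is a colinear map $D:P\to\hor^1$ with $D1=0$ and $D(mp)=(\extd m)p+mDp$ for $m\in M$. One exists by (P3): if the section sends $p$ to $\sum m_i\tens p_i$, put $Dp=\sum(\extd m_i)p_i$. We extend $D$ to $\hor$ by $D(bp)=(\extd b)p+(-1)^{|b|}bDp$ for $b\in\Omega(M)$.

\section{Exterior Algebras on Quantum Principal Bundles}

We first solve the problem for the universal fibre $\Omega H$, where it has exactly one solution, and then decide which quotients of that solution keep the horizontal forms intact. The starting point is \Dur's decomposition theorem \cite{Dur97}, which we prove in the form needed.

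Let $\CA$ be a nonnegatively graded dg $\Omega(H)$-comodule algebra with $\CA^0=P$. Write $\delta_k$ for the component of the coaction in $\CA\tens\Omega^k(H)$, and put $\CA_k=\bigcap_{j>k}\ker\delta_j$. Then $\CA_0$ consists of the horizontal forms, $\CA^k\subseteq\CA_k$, $\CA_j\CA_k\subseteq\CA_{j+k}$ and $\extd\CA_k\subseteq\CA_{k+1}$.

\begin{lemma}\label{symbol}
Each $a\in\CA_k$ has a unique {\em symbol} $\sigma_k(a)=\sum y\tens\lambda\in\CA_0\tens\Lambda^k$ such that $\delta_ka=\sum y\s0\tens y\s1\lambda$. There is a linear map $\omega:H^+\to P\extd P$ with $\sigma_1\omega(h)=1\tens[h]$. For any linear $\omega:H^+\to\CA^1$ with these symbols, extended multiplicatively to $T$, one has $\sigma_k(y\,\omega(t))=y\tens[t]$ for $y\in\CA_0$, $t\in T^k$, and
\[
\CA_0\tens\Lambda^{\le k}\to\CA_k,\qquad y\tens\lambda\mapsto y\,\omega(s\lambda)
\]
is bijective.
\end{lemma}

\begin{proof}
Coassociativity shows that $\delta_ka$ is killed by $\delta_j\tens\id$ for $j>0$ and lies in the cotensor product $\CA_0\,\square_H\,\Omega^k(H)$. Since $\Omega^k(H)=H\tens\Lambda^k$, this is $\CA_0\tens\Lambda^k$, embedded as stated. We have $\sigma_1(p\,\extd p')=pp'\s0\tens[p'\s1]$, so a linear lift of the translation map to $P\tens P$ provides $\omega$. The formula for $\sigma_k(y\,\omega(t))$ holds because $\delta$ is multiplicative. As $\ker\sigma_k=\CA_{k-1}$, bijectivity follows by induction on $k$.
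\end{proof}

We shall also use that if $a\in\CA^k$ and $a'\in\CA^{k'}$ have symbols $1\tens\lambda$ and $1\tens\lambda'$, then $aa'$ and $\extd a$ have symbols $1\tens\lambda\lambda'$ and $1\tens\extd\lambda$.

Now fix a horizontal datum. Let $\CU$ be the dg algebra freely generated by the graded algebra $\hor$, subject to $\extd$ being the given differential on $\Omega(M)$. For a covariant derivative $D$ define
\begin{equation}\label{omega}
\omega(h)=h^{[1]}(\extd h^{[2]}-Dh^{[2]})\in\CU^1 .
\end{equation}
This makes sense because $\extd-D$ is left $M$-linear, and $\omega(1)=0$. Put $N=\hor\,\omega(s\Lambda)$.

\begin{propos}\label{univ}
The algebra $\CU$ is the unique gluing of $\hor$ with $\Omega H$. Gluings with $\Omega(H)$ correspond bijectively, by $J\mapsto\CU/J$, to the dg ideals $J$ of $\CU$ such that
\[
\delta J\subseteq J\tens\Omega H+\CU\tens\CI,\qquad \CU=J\oplus N .
\]
\end{propos}

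\begin{proof}
The $H$-coaction $\hor\to\CU\tens\Omega H$ commutes with $\extd$ on $\Omega(M)$. Hence it extends to a dg algebra map $\delta$, which is a coaction because it is so on generators.

To see that $\hor\to\CU$ is injective, take the free left $\hor$-module with basis $1,\eta$, where $|\eta|=1$, and set
\[
\partial(y)=Dy+(-1)^{|y|}y\eta,\qquad \partial(y\eta)=(Dy)\eta-(-1)^{|y|}D^2y .
\]
Direct substitution gives $\partial^2=0$. Since $D^2$ is left $\Omega(M)$-linear, $[\partial,b]=\extd b$ for $b\in\Omega(M)$. So the faithful action of $\hor$ on this module extends to $\CU$.

The map (\ref{omega}) has symbol $1\tens h$ for $h\in H^+$. Moreover
\begin{equation}\label{dy}
\extd y=Dy+(-1)^{|y|}y\s0\,\omega(y\s1),\qquad y\in\hor .
\end{equation}
For $y\in P$ this is the identity for the translation map recalled in Section~2, and for $y\in\Omega(M)P$ it follows by the Leibniz rule. Hence $\hor+\hor\,\omega(H^+)=\hor+\hor\,\extd\hor$, which is stable under right multiplication by $\hor$. As $\hor$ and $\extd\hor$ generate $\CU$, we get $\CU=\hor\,\omega(T)$. Taking symbols shows that $\CU_0=\hor$, so $\CU$ is a gluing.

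For any gluing $\Omega(P)$ with $\Omega(H)$, the identity of $\hor$ extends uniquely to a dg algebra map $\CU\to\Omega(P)$. It respects the coactions and is bijective on $N$ by Lemma~\ref{symbol}, so its kernel is an ideal of the stated kind. Conversely, if $J$ is such an ideal then the coaction descends to $\CU/J\cong N$, and taking symbols shows that the horizontal forms are $\hor$. For $\Omega(H)=\Omega H$ we have $N=\CU$, which gives uniqueness.
\end{proof}

A {\em connection} will mean an $\Ad$-colinear map $\omega:H^+\to\CU^1$ with symbol $1\tens h$, extended by $\omega(1)=0$. Formulae (\ref{omega}) and (\ref{dy}) put connections in bijection with covariant derivatives. Using (\ref{dy}) to expand $\extd(py)$ and $\extd^2p$, one finds for $h\in H^+$ and $y\in\hor$ that
\begin{align}
\ell(h,y)&:=\omega(h)y-(-1)^{|y|}y\s0\,\omega(hy\s1)
=h^{[1]}\bigl(D(h^{[2]}y)-(Dh^{[2]})y-h^{[2]}Dy\bigr),\label{ell}\\
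F(h)&:=\extd\omega(h)+\omega(h\s1)\omega(h\s2)=-h^{[1]}D^2h^{[2]}.\label{curv}
\end{align}
Both lie in $\hor$ and can be computed from $D$ alone. The connection is regular if $\ell=0$, and $F$ is its curvature.

Next we describe the relations among the relations of $\Lambda$. Let $X=I^{\le r}\oplus\overline{I^{\le r}}$, where the second summand is a copy of the first with degrees raised by one, and put $\extd x=\bar x$, $\extd\bar x=0$. Let $C=T\tens X\tens T$, and let $\iota:C\to I$ be the surjection of dg $T$-bimodules with $\iota(x)=x$. Its kernel $K$ is the space of {\em syzygies}. Let $K_{\rm triv}\subseteq K$ be the span of the elements $\iota(c)c'-c\,\iota(c')$. The {\em obstruction space} of $\Omega(H)$ is the graded space
\[
\CO=K/(K_{\rm triv}+T^+K+KT^++\extd K).
\]
We write $\Tor_3^n$ for the degree $n$ part of $\Tor_3^\Lambda(\C,\C)$.

\begin{lemma}\label{obs}
Let $\Pi$ be the kernel of the map $\Lambda\tens X\to I/IT^+$ induced by $\iota$.
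\begin{itemize}
\item[(a)] $\CO\cong\Pi/(\Lambda^+\Pi+\extd\Pi)$.
\item[(b)] For $n\ge r+2$, the space $\CO^n$ is a quotient of $\Tor_3^n$, and $\CO^n=\CO^{n+1}=0$ implies $\Tor_3^{n+1}=0$.
\item[(c)] If $r=1$ then $\CO^1=0$, $\CO^2=\CQ_2$ and $\CO^3=(V\tens R\cap R\tens V)/\rho_3(\CQ_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The projection $C\to\Lambda\tens X$ has kernel $IC+CT^+$, which $\iota$ maps onto $IT^+$. Hence $K$ maps onto $\Pi$. We have $K_{\rm triv}\subseteq IC+CT^+\subseteq K_{\rm triv}+CT^+$, and $K\cap CT^+=KT^+$ because $T$ is free. So $\Pi\cong K/(K_{\rm triv}+KT^+)$, and (a) follows.

(b) Put $G=\Pi/\Lambda^+\Pi$. The exact sequences of left $\Lambda$-modules
\[
0\to I/IT^+\to\Lambda\tens T^1\to\Lambda^+\to0,\qquad 0\to\Pi\to\Lambda\tens X\to I/IT^+\to0
\]
give an exact sequence $0\to\Tor_3^\Lambda(\C,\C)\to G\to X$. As $X$ lies in degrees $\le r+1$, we have $G^n=\Tor_3^n$ for $n\ge r+2$. The differential passes to $G$, with cokernel $\CO$. If $\CO^n=\CO^{n+1}=0$ then $G^{n+1}=\extd G^n=\extd^2G^{n-1}=0$.

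(c) The summand $\Lambda\tens\CQ$ of $\Lambda\tens X$ maps isomorphically onto the kernel of $\Lambda\tens T^1\to\Lambda\tens V$. By (\ref{MC}), projection to the other summand therefore identifies $\Pi$ with the kernel of
\[
\Lambda\tens\overline\CQ\to\Lambda\tens V,\qquad\lambda\tens\bar x\mapsto\lambda[x\s1]\tens[x\s2].
\]
So $\Pi^1=0$ and $\Pi^2\cong\CQ_2$, and $\id\tens\rho_2$ identifies $G^3$ with $V\tens R\cap R\tens V$. The element of $\Pi^2$ over $x\in\CQ_2$ is $\bar x+[x\s1]\tens\varpi(x\s2)$. Its differential corresponds to $-\rho_3(x)$.
\end{proof}

Fix a connection $\omega$. A {\em lift} is a degree-preserving linear map $\xi:I^{\le r}\to\CU$ such that $\xi(x)$ has symbol $1\tens x$. We extend it to $C$ by $\xi(\bar x)=\extd\xi(x)$ and $\xi(t\tens x\tens t')=\omega(t)\xi(x)\omega(t')$. Then $\xi(c)$ has symbol $1\tens\iota(c)$. Let $L$ be the dg ideal generated by $\xi(I^{\le r})$, and put
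\[
L_k=\hor\,\xi(C^{\le k})\subseteq L,\qquad N_k=N\cap\CU_k .
\]
Since $T=\iota(C)\oplus s\Lambda$, induction on $k$ using symbols gives
\begin{equation}\label{span}
\CU_k=L_k+N_k .
\end{equation}
We consider two conditions on $\xi$, each required for all homogeneous $x\in I^{\le r}$:
\begin{itemize}
\item[(A)] $\delta\xi(x)\in L\tens\Omega H+\CU\tens\CI$;
\item[(B)] $\xi(x)y\in L_{|x|}$ for all $y$ in a set of algebra generators of $\hor$.
\end{itemize}
Condition (A) says that the coaction descends to an $\Omega(H)$-coaction on $\CU/L$. We say that a syzygy $c\in K^k$ is {\em resolved} if $\xi(c)\in L_{k-1}$.

\begin{lemma}\label{key}
Assume (B).
\begin{itemize}
\item[(a)] $\CU_iL_k\CU_j\subseteq L_{i+k+j}$ and $\extd L_k\subseteq L_{k+1}$. In particular $L=\bigcup_kL_k$.
\item[(b)] The resolved syzygies span a dg sub-bimodule of $K$ containing $K_{\rm triv}$.
\item[(c)] If all syzygies of degree $\le k$ are resolved then $\CU_k=L_k\oplus N_k$.
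\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\CU_i=\hor\,\omega(T^{\le i})$, we have $\CU_iL_k\subseteq L_{i+k}$. For the right action it is enough to prove $L_k\hor\subseteq L_k$. Assume this for all indices below $k$. Then
\begin{equation}\label{ind}
\CU_i\,\xi(x)\,\CU_j\subseteq L_k\qquad\text{for $x\in X$ with $|x|<k$ and $i+|x|+j\le k$.}
\end{equation}
Differentiating a spanning element of $L_{k-1}$ gives terms as in (\ref{ind}) and possibly a term $y\,\xi(\bar x)$ with $|\bar x|=k$. Hence $\extd L_{k-1}\subseteq L_k$.

Let $y$ be one of the generators in (B). By (\ref{ind}), to prove $L_ky\subseteq L_k$ we need only consider $\xi(x)y$ with $x\in X^k$. For $x\in I^{\le r}$ this is (B). For an element $\bar x$ of degree $k$ we have
\[
\xi(\bar x)y=\extd(\xi(x)y)\pm\xi(x)\,\extd y\in\extd L_{k-1}+L_{k-1}\CU_1\subseteq L_k .
\]
This completes the induction. It follows that $\bigcup_kL_k$ is a dg ideal, so it equals $L$.

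(b) Stability under $T$ follows from (a). For $t\in T^j$, the elements $\extd\omega(t)$ and $\omega(\extd t)$ have the same symbol, so they differ by an element of $\CU_j$. Hence $\xi(\extd c)-\extd\xi(c)\in L_{|c|}$, which gives stability under $\extd$. Finally,
\[
\xi\bigl(\iota(c)c'-c\,\iota(c')\bigr)=\bigl(\omega(\iota c)-\xi(c)\bigr)\xi(c')-\xi(c)\bigl(\omega(\iota c')-\xi(c')\bigr)
\]
lies in $\CU_{|c|-1}L_{|c'|}+L_{|c|}\CU_{|c'|-1}\subseteq L_{|c|+|c'|-1}$.

(c) Write $u\in L_k\cap N_k$ as $\sum y_i\xi(c_i)+u'$, with $c_i\in C^k$, $u'\in L_{k-1}$ and the $y_i\in\hor$ linearly independent. Its symbol $\sum y_i\tens\iota(c_i)$ lies in both $\hor\tens I$ and $\hor\tens s\Lambda$, so it vanishes. Thus the $c_i$ are syzygies and $u\in L_{k-1}\cap N_{k-1}$. Now use induction, starting from $L_0=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\hor$ be any horizontal datum and $\Omega(H)$ any exterior algebra.
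\begin{itemize}
\item[(a)] A lift obeying (A) and (B) determines linear maps $o_n:\CO^n\to\hor^n$, $n\ge1$, each defined when the preceding ones vanish, by
\[
\xi(c)-o_n(c)\in L_{n-1},\qquad c\in K^n .
\]
One has $L\cap\hor^n=P\,o_n(\CO^n)$. For $n>r$ the values of $o_n$ commute with $\Omega(M)$.
\item[(b)] For any lift, $\CU/L$ is a gluing if and only if (A) and (B) hold and $o_n=0$ for all $n$.
\item[(c)] Every gluing arises from a lift.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Suppose that all syzygies of degree $<n$ are resolved. Then $\CU_{n-1}=L_{n-1}\oplus N_{n-1}$ by Lemma~\ref{key}. Elements of $L$ of degree $<n$ lie in $L_{n-1}$, so $L\cap\hor^{<n}=0$. For $c\in K^n$ we have $\xi(c)\in\CU_{n-1}$, and we let $o_n(c)$ be its component in $N_{n-1}$. This lies in $L$, and it vanishes exactly when $c$ is resolved.

We claim that $o_n(c)$ is horizontal. Write it as $\sum y_i\,\omega(s\lambda_i)$, for a homogeneous basis $\lambda_i$ of $\Lambda$. Let $j$ be the largest degree of a $\lambda_i$ with $y_i\ne0$, and suppose $j>0$. By (A) we may take symbols in $\CU/L$, where $o_n(c)$ is zero. This gives $y_i\in L\cap\hor^{n-j}=0$ whenever $|\lambda_i|=j$, a contradiction.

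By Lemma~\ref{key}(b) the map $o_n$ factors through $\CO^n$. If it vanishes then all syzygies of degree $n$ are resolved, and the recursion continues.

An element of $L\cap\hor^n$ has the form $\sum p_i\xi(c_i)+u'$, with $c_i\in C^n$, $u'\in L_{n-1}$ and the $p_i\in P$ linearly independent. Its symbol $\sigma_n$ vanishes, so $c_i\in K$. It therefore differs from $\sum p_io_n(c_i)$ by an element of $L_{n-1}\cap\hor=0$.

Now let $n>r$ and $b\in\Omega(M)$. The commutator with $b$ of a form with symbol $1\tens t$ has zero symbol. Hence $[\omega(t),b]\in\CU_{|t|-1}$, and for $x\in I^{\le r}$
\begin{equation}\label{central}
[\xi(x),b]\in L_{|x|}\cap\CU_{|x|-1}=L_{|x|-1},
\end{equation}
where the equality follows from (\ref{span}) and Lemma~\ref{key}(c). Applying $\extd$ gives $[\xi(\bar x),b]\in L_{|x|}$. So $[\xi(c),b]\in L_{n-1}$, and $[o_n(c),b]\in L_{n-1}\cap\hor=0$.

(b) If the conditions hold then every syzygy is resolved. Hence $\CU=L\oplus N$, and Proposition~\ref{univ} applies. Conversely, suppose that $\CU/L$ is a gluing. Then (A) holds and $L\cap N=0$. By (\ref{span}) this gives $L\cap\CU_k=L_k$, which implies (B) and shows that every syzygy is resolved.

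(c) Let $\CU/J$ be a gluing and $x\in I^{\le r}$. The image of $\omega(x)$ in $\CU/J$ has zero symbol, so it is also the image of a unique element of $N_{|x|-1}$. Subtracting this element from $\omega(x)$ defines a lift with $L\subseteq J$. As $L+N=\CU=J\oplus N$, we get $L=J$.
\end{proof}

For the maximal prolongation, which is the usual choice on the fibre, the result can be stated in terms of connections.

\begin{theorem}\label{max}
Let $\Omega(H)$ be the maximal prolongation of the bicovariant calculus with ideal $\CQ$. For a connection $\omega$, the quotient of $\CU$ by the dg ideal generated by $\omega(\CQ)$ is a gluing if and only if
\begin{itemize}
\item[(i)] $\ell(\CQ,y)=0$ for all $y\in\hor$, or equivalently for all $y$ in a set of algebra generators;
\item[(ii)] $F(\CQ_2)=0$;
\item[(iii)] $o_n=0$ for all $n\ge3$.
\end{itemize}
Every gluing arises in this way. Two such connections give the same gluing if and only if they agree on $\CQ$.
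\end{theorem}

\begin{proof}
Take $\xi=\omega|_\CQ$. For $x\in\CQ$ we have $\delta\omega(x)=\omega(x\s2)\tens(Sx\s1)x\s3+1\tens\varpi(x)$, so (A) holds by $\Ad$-invariance of $\CQ$. Since $L_1=\hor\,\omega(\CQ)$ meets $\hor$ in zero, (\ref{ell}) shows that (B) is (i).

For $x\in\CQ_2$ the element $\varpi(x\s1)\varpi(x\s2)$ equals $\iota(c')$ for some $c'\in T\tens\CQ\tens T$. The syzygy $c=\bar x+c'$ represents $x\in\CO^2$, and $\xi(c)=F(x)$ by (\ref{curv}). Thus $o_2=F|_{\CQ_2}$, and the criterion follows from Theorem~\ref{main}.

Given a gluing $\CU/J$ and any connection $\omega$, the image of $\omega(x)$ in $\CU/J$ is horizontal for $x\in\CQ$. This defines a colinear map $\phi:\CQ\to\hor^1$, which extends colinearly to $H^+$ by (P2). Then $\omega-\phi$ is a connection sending $\CQ$ into $J$. As in the proof of Theorem~\ref{main}(c), the image of $\CQ$ generates $J$. Finally, two connections sending $\CQ$ into $J$ differ on $\CQ$ by a map into $J\cap\hor=0$.
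\end{proof}

\begin{remark}
Take $\hor=P\oplus P(\Omega^1M)P/\CN_{\rm hor}$ as in \cite{BM98}, where $\Omega^1M$ and $\Omega^1P$ denote universal 1-forms. Then $\CU^1=\Omega^1P/\CN_{\rm hor}$, and by (P2) our connections are exactly the images of universal connections. The subbimodule $\CN_0$ of \cite[Lemma~3.1]{BM98} has image $P\ell(\CQ,P)$. So (i) is the hypothesis $\CN_0\subseteq\CN_{\rm hor}$, while (ii) and (iii) are void. Thus \cite[Theorem~3.2]{BM98} is the degree one part of this special case. The last paragraph of the proof uses only 1-forms. Applied with $\CN_{\rm hor}=\CN\cap P(\Omega^1M)P$, it shows that every first order quantum principal bundle $P(M,H,\CN,\CQ)$ on a principal $P$ comes from that construction.
\end{remark}

A lift defining a gluing also defines a gluing to every finite order, since (A), (B) and the vanishing of the $o_n$ pass to quotients of the datum. In the other direction we have the following.

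\begin{corol}\label{finite}
Let $\hor$ be generated in degrees $\le1$, and let $n\ge r+1$. A gluing to order $n$ extends to order $n+1$ if and only if $o_{n+1}=0$, and the extension is unique. If $\CO^m=0$ for all $m>n$, it extends uniquely to a gluing of $\hor$. This applies with $n=3$ whenever $\Lambda$ is Koszul, and with $n=2$ if in addition $r=1$ and
\begin{equation}\label{cubic}
V\tens R\cap R\tens V=\rho_3(\CQ_2).
\end{equation}
\end{corol}

\begin{proof}
By Lemma~\ref{symbol}, truncating the datum above degree $n$ does not change $\CU$ in degrees $\le n$. Conditions (A) and (B) involve only degrees $\le r+1$. So a lift defining a gluing to order $n$ obeys (A) and (B) in $\CU$, and has $o_m=0$ for $m\le n$. The ideal of any extension contains $\xi(I^{\le r})$ and is therefore generated by it. Now apply Theorem~\ref{main}. If $\Lambda$ is Koszul then $r\le2$ and $\Tor_3^m=0$ for $m>3$, so the last sentence follows from Lemma~\ref{obs}.
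\end{proof}

\begin{corol}\label{suff}
In Theorem~\ref{max}, condition (iii) follows from (i) and (ii) in each of these cases:
\begin{itemize}
\item[(a)] $\Lambda$ is Koszul and (\ref{cubic}) holds;
\item[(b)] no nonzero horizontal form of degree $\ge3$ commutes with $\Omega(M)$;
\item[(c)] $F(\CQ)=0$.
\end{itemize}
\end{corol}

\begin{proof}
In case (a) we have $\CO^{\ge3}=0$. Case (b) follows from Theorem~\ref{main}(a). In case (c), equations (\ref{MC}) and (\ref{curv}) give $\xi=\omega\circ\iota$ on $C$, so $\xi$ kills all syzygies.
\end{proof}

For regular $\omega$, case (c) is \Dur's construction \cite{Dur94}.

The basic forms of a complete calculus need not be generated by the base, although they are in all the examples of \cite{DLW2}. The next result shows that this is decided in degree one.

\begin{corol}
Let $\Omega(H)$ be a maximal prolongation, and let $\Omega(P)$ be a dg $\Omega(H)$-comodule algebra generated by $\Omega^0(P)=P$. If its invariant 1-forms are $M\extd M$, then all its invariant forms are generated by $M$ and $\extd M$.
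\end{corol}

\begin{proof}
Let $B$ be the dg subalgebra generated by $M$. By (P1) the horizontal 1-forms are $B^1P$. Hence $BP$ is a subalgebra, and it is a horizontal datum with invariants $B$. The algebra $\CU$ of this datum maps onto $\Omega(P)$. For $x\in\CQ$ the image of $\omega(x)$ is horizontal and so lies in $B^1P$. Subtracting it gives a lift which maps to zero. By (\ref{span}) we get $\Omega(P)=BP\,\omega(s\Lambda)$. Lemma~\ref{symbol} now shows that $BP$ contains all horizontal forms, so the invariant forms are $B$.
\end{proof}

\section{$U(1)$-Bundles and the $q$-Monopole}

In this section the fibre carries the maximal prolongation. For the classical calculus $\CQ=(H^+)^2$ on an affine algebraic group, $R$ is the space of symmetric tensors and $\Lambda$ is the usual exterior algebra. The map $\rho_3$ sends $(H^+)^3\subseteq\CQ_2$ onto the symmetric 3-tensors. So Corollary~\ref{suff}(a) applies to every quantum bundle with such a fibre.

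Now let $H=\C[Z,Z^{-1}]$. A nonzero ideal $\CQ\subseteq H^+$ is generated by a polynomial $f$ with $f(0)\ne0$ and $f(1)=0$. We regard functionals on $H$ as functions of the exponent $n\in\Z$. The annihilator of $\CQ$ is spanned by the functions $n^j\lambda^n$, where $\lambda$ is a root of $f$ of multiplicity greater than $j$. The annihilator of $\CQ_2$ is spanned by the products of two such functions.

\begin{example}\label{one}
The one-dimensional calculi have $f=(Z-1)(Z-\mu)$. Put $e=[Z]$ and $[n]_\mu=(\mu^n-1)/(\mu-1)$, with $[n]_1=n$. Then $\rho_k(Z^n)=[n]_\mu^k\,e^{\tens k}$. The functions $[n]_\mu^j$, $0\le j\le k$, are independent exactly when $[n]_\mu$ takes more than $k$ values. Hence $\Lambda=\C[e]$ if $\mu=-1$ and $\Lambda=\C[e]/(e^2)$ otherwise. Both algebras are Koszul, and (\ref{cubic}) fails only if $\mu$ is a primitive cube root of unity.

So (i) and (ii) are necessary and sufficient for all other $\mu$, while at a primitive cube root $\CO^3=\C$. The same computation gives $\CO^3=\C$ for the one-dimensional calculus on $\Z_3$ used in \cite[Example~5.7]{BM98}.
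\end{example}

For the $q$-monopole we use the conventions of \cite[Example~2.32]{BeMa}, with $q$ not a root of unity. The algebra $P=\C_q[SU_2]$ has generators $a,c$ of weight $1$ and $b,d$ of weight $-1$. The weight gives the $H$-coaction, and $M$ is the standard $q$-sphere. The 3D calculus has basis $e^\pm,e^0$ of weights $\pm2,0$, and for $p$ of weight $n$
\begin{gather*}
e^\pm p=q^np\,e^\pm,\qquad e^0p=q^{2n}p\,e^0,\qquad e^0e^\pm=-q^{\pm4}e^\pm e^0,\\
(e^0)^2=0,\qquad\extd e^0=q^3e^+e^- .
\end{gather*}
It is a gluing for $\mu=q^2$, see \cite[Section~6.3]{DLW}, with horizontal datum
\[
\hor=P\oplus Pe^+\oplus Pe^-\oplus Pe^+e^- .
\]
Here $\Omega(M)$ is the usual two-dimensional calculus on the $q$-sphere. The monopole connection has image $[n]_{q^2}e^0$ on $Z^n$. Computing (\ref{ell}) and (\ref{curv}) in this gluing gives
\[
\ell=0,\qquad F(Z^n)=q^3[n]_{q^2}\,e^+e^- .
\]

\begin{propos}
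This horizontal datum has a gluing with the calculus $\CQ=(f)$ if and only if $q^2$ is a product of two roots of $f$, not necessarily distinct. The gluing is then unique. In particular, the admissible one-dimensional calculi are $\mu=q^2$, $\mu=q$ and $\mu=-q$.
\end{propos}

\begin{proof}
The monopole connection obeys (i). Any other connection obeying (i) differs from it on $\CQ$ by forms $ue^++ve^-$ which commute with $M$. These forms have weight zero because $\Ad$ is trivial. As $e^\pm$ commute with $M$, so do $u$ and $v$.

In the basis $a^ib^jc^k$, $d^ib^jc^k$ of $P$, commuting with $bc\in M$ forces $i=0$, and commuting with $ab\in M$ then forces $j=k=0$. So $u$ and $v$ are scalars, and they vanish by weight. Thus only the monopole connection needs to be considered.

Condition (iii) is void since $\hor^{\ge3}=0$. Condition (ii) says that the function $q^{2n}$ lies in the annihilator of $\CQ_2$. By linear independence of exponential polynomials, this happens exactly when $q^2=\lambda\lambda'$ for roots $\lambda,\lambda'$ of $f$.
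\end{proof}

For $\mu=\pm q$ we have $F(\CQ)\ne0$, and $\omega(Z)^2$ is a nonzero multiple of the volume form $e^+e^-$ in the gluing. These two cases are excluded in the setting of \cite{Cac21,Cac23}. Left-covariant three-dimensional calculi on this quantum group were classified by Heckenberger \cite{Hec}, and we do not claim that the first order calculi here are new. The point is that the list is complete, with no left covariance assumed.

\begin{example}
Let $\Omega(M)=M\oplus M\extd t$ be the classical calculus on $M=\C[t]$. Obtain $\hor$ by adjoining $Z^{\pm1}$ with $Zt=tZ$ and $(\extd t)Z=\nu Z\,\extd t$, where $\nu\ne0,1$. The covariant derivative with $DZ^n=0$ has
\[
\ell(h,Z^{\pm1})=0,\qquad\ell(h,t)=h(\nu)\,\extd t,\qquad h\in H^+ .
\]
Any other connection differs from this one by a map into $M\extd t$, which commutes with $t$. So the second formula holds for every connection, and none is regular. Since $\hor^{\ge2}=0$, Theorem~\ref{max} shows that a gluing nevertheless exists if and only if $f(\nu)=0$.
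\end{example}

\section{Obstructions on Cross Product Bundles}

We return to a general exterior algebra and show that the obstructions of Theorem~\ref{main} do occur.

Let $B$ be a nonnegatively graded dg left $\Omega H$-module algebra. The cross product $B\rtimes H$ is a horizontal datum on the trivial bundle $B^0\rtimes H$, with $\Omega(M)=B$. The cross product $B\rtimes\Omega H$ is a gluing of it with $\Omega H$, so it equals $\CU$ by Proposition~\ref{univ}. We use the connection $\varpi$. The algebra $\CU$ acts on $B$ by $(ba)\la b'=b(a\la b')$. Writing $\delta u=\sum u'\tens u''$, we have in $\CU$
\begin{equation}\label{cross}
ub=\sum(-1)^{|u''||b|}(u'\la b)\,u'' .
\end{equation}

\begin{theorem}\label{sharp}
Let $n>r$ and $\CO^n\ne0$. Then there is a horizontal datum on a trivial bundle $P=M\rtimes H$, with $\Omega(M)$ generated by $M$, which has a gluing with $\Omega(H)$ to order $n-1$ and no gluing to order $n$.
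\end{theorem}

\begin{proof}
We first realise the obstruction on a square-zero algebra. We then enlarge that algebra twice, to remove all freedom in the lift and to make it generated in degree zero.

\medskip\noindent{\em Step 1. A lift with $o_n\neq0$.}
Let $H$ act on $I$ by $h\la x=x\ra S^{-1}h$. Since $\Omega(H)=\Lambda\tens H$, the space $\Lambda\tens X$ is the free dg left $\Omega(H)$-module on the $H$-module $I^{\le r}$. From $\CI=IH$ and $hx=(x\ra S^{-1}h\s2)h\s1$ we see that $I/IT^+=\CI/\CI(\Omega H)^+$, and that the map from $\Lambda\tens X$ to this module is $\Omega(H)$-linear. So $\Pi$ is a dg submodule. The subspace $\Lambda^+\Pi+\extd\Pi$ is $H$-stable, because $H\Lambda^+=\Lambda^+H$ and $h\,\extd\pi=\extd(h\pi)-(\extd h)\pi$. Hence
\[
Y=(\Lambda\tens X)\big/\bigl(\Pi^{<n}+(\Lambda^+\Pi+\extd\Pi)^n+(\Lambda\tens X)^{>n}\bigr)
\]
is a dg $\Omega(H)$-module. It equals $\CI/\CI(\Omega H)^+$ below degree $n$, and it contains $\CO^n$ by Lemma~\ref{obs}(a). Write $\langle c\rangle\in Y$ for the image of $c\in C$.

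Let $B=\C\oplus Y$ with $Y^2=0$ as an ideal. This is a dg $\Omega(H)$-module algebra, and $Y\Omega H$ is a square-zero dg ideal of $\CU=B\rtimes\Omega H$. Extend the quotient map $\CI^{\le r}\to Y$ to a degree-preserving linear map $\zeta:(\Omega H)^{\le r}\to Y$, and set
\[
\xi(x)=x-\zeta(x\s1)x\s2,\qquad x\in(\Omega H)^{\le r}.
\]
As $Y^0=0$, this restricts to a lift on $I^{\le r}$. For $c\in C$ we have $\xi(c)-\iota(c)\in Y\Omega H$, and therefore $Y\CI^{\le k}\subseteq L_k$.

Let $x\in\CI^{\le r}$ be homogeneous. We have $\Delta x\in\CI\tens\Omega H+\Omega H\tens\CI$, and on $\CI^{\le r}$ the map $\zeta$ obeys $\zeta(hx)=h\la\zeta(x)$ and $\zeta(xh)=\epsilon(h)\zeta(x)$. It follows that
\begin{equation}\label{bimod}
\xi(hx)\equiv h\,\xi(x),\qquad\xi(xh)\equiv\xi(x)h\qquad\bmod\ Y\CI^{\le|x|}.
\end{equation}
In particular $\xi(\CI^{\le r})\subseteq L$. Since $\delta\xi(x)=\xi(x\s1)\tens x\s2$, condition (A) holds.

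For $x\in I^{\le r}$ and $h\in H$, the identity $xh=h\s1(x\ra h\s2)$ and (\ref{bimod}) give $\xi(x)h\in L_{|x|}$. The ideal $L$ acts as zero on $Y$, since $\CI$ and $Y\Omega H$ do. So (A) and (\ref{cross}) give $\xi(x)Y\subseteq Y\CI^{\le|x|}\subseteq L_{|x|}$. Thus (B) holds.

We have $\xi(x)\la1=-\zeta(x)$ for $x\in I^{\le r}$, and $T^+\la1=0$. Hence $\xi(c)\la1=-\langle c\rangle$ for all $c\in C$. Let $m\le n$, and suppose that $o_m$ is defined. For $c\in K^m$, the element $\xi(c)-o_m(c)$ has degree $m$ and lies in $L_{m-1}$. So it lies in $YH\xi(C)$ and acts as zero on $1$. Therefore
\[
o_m(c)\la1=-\langle c\rangle .
\]
If $m<n$ the right side is zero. Then $L\cap\hor^m=H\,o_m(\CO^m)$ is a subcomodule of $Y^m\tens H$ killed by $\id\tens\epsilon$, so it is zero. By induction $o_m=0$ for all $m<n$, and the displayed formula shows that $o_n$ is injective.

\medskip\noindent{\em Step 2. Removing central forms.}
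Let $W=\CU/(L+\CU^{>r})$, regarded as a dg left $\CU$-module, and put
\[
B'=\begin{pmatrix}B&W\\0&\C\end{pmatrix}.
\]
This is a dg $\Omega H$-module algebra which vanishes above degree $n$. Define $\xi$ by the same formula, with $\zeta$ taking values in the upper left corner. The diagonal $B\times\C$ generates $\CU\times\Omega H$, and on the second factor $\xi=\iota$. So (A) holds, as does (B) for $H$ and for the diagonal.

Since $L$ acts as zero on $W$, formula (\ref{cross}) gives $\xi(x)W\subseteq W\CI^{\le|x|}$. This lies in $W\!H\xi(C^{\le|x|})$ because $WY=0$. Hence (B) holds for $B'$. The maps $o_m$ are unchanged, since the relations defining them already hold in the diagonal subalgebra.

Suppose that $\psi\in B'\rtimes H$ has degree between $1$ and $r$ and commutes with $B'$. Commuting with the diagonal idempotents forces $\psi\in YH$. Let $w\in W$ be the class of $1$. Then $\psi w=w\psi=0$. Applying $\epsilon$ to the $H$-factor in (\ref{cross}) gives $\psi\la w=0$, that is, $\psi\in L$. But $L$ contains no nonzero horizontal form of degree $<n$, so $\psi=0$.

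\medskip\noindent{\em Step 3. Generation by functions.}
Let $E=E_0\oplus\cdots\oplus E_n$, with $E_i=\C^2$ in degree $i$. Choose a differential $\alpha$ on $E$ which is nonzero on each of $E_0,\dots,E_{n-1}$, for instance the same nonzero nilpotent matrix at each step. Let $A=\End E$ with differential $[\alpha,\ ]$, and put
\[
B''=(A\tens B')^{\ge0},\qquad M=(B'')^0 ,
\]
with $\Omega H$ acting on the second factor.

We claim that $M$ generates $B''$ as a dg algebra. If $p_i\in M$ is the projection onto $E_i$, then $p_{i+1}\extd p_i=\alpha|_{E_i}\ne0$. Multiplying by $\End E_i$ and $\End E_{i+1}$ shows that $\Hom(E_i,E_{i+1})\subseteq M\extd M$. Now let $f\tens b$ have degree $k\ge1$, with $f\in\Hom(E_j,E_i)$. If $i\ge1$ it lies in $\Hom(E_{i-1},E_i)(B'')^{k-1}$. If $j<n$ it lies in $(B'')^{k-1}\Hom(E_j,E_{j+1})$. If $i=0$ and $j=n$ then $|b|=k+n>n$, so $b=0$. The claim follows by induction on $k$.

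Transport $\xi$ along $B'=1\tens B'\subseteq B''$. Condition (A), and (B) for $H$, are inherited. For $b\in B'$ write $\xi(x)b=\sum y_i\xi(c_i)$ with $|c_i|\le|x|$, so that $|y_i|\ge|b|$. If $f\tens b\in B''$ then $f\tens y_i\in B''\rtimes H$, and
\[
\xi(x)(f\tens b)=\pm\sum(f\tens y_i)\,\xi(c_i).
\]
So (B) holds, and again the $o_m$ are unchanged. The centraliser of $A^{\ge0}$ in $A$ consists of the scalars. By Step~2, it follows that no nonzero element of $B''\rtimes H$ of degree between $1$ and $r$ commutes with $B''$.

\medskip\noindent{\em Step 4. Conclusion.}
Take $\hor=B''\rtimes H$, and let $\CU$ and $L$ now refer to this datum. By Theorem~\ref{main}, $\xi$ defines a gluing to order $n-1$. Suppose that there were a gluing to order $n$, and write it as $\CU/J$. We show by induction on $m\le r$ that $\xi(I^m)\subseteq J$.

The inductive hypothesis gives $L^{<m}\subseteq J$ and $L_{m-1}\subseteq J$. Let $x\in I^m$, and let $\psi$ be the image of $\xi(x)$ in $\CU/J$. By (A), $\psi$ is horizontal. By (\ref{central}) it commutes with $(B'')^{\le1}$ in $\CU/J$. These commutators have degree at most $r+1\le n$, so they vanish in $\hor$ itself. As $(B'')^{\le1}$ generates $B''$, Step~3 gives $\psi=0$.

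Hence $L\subseteq J$. This is impossible, since $L$ contains the nonzero space $o_n(\CO^n)\subseteq\hor^n$.
\end{proof}

\begin{corol}\label{exact}
Let $r<\infty$, and consider all principal $P$ and all horizontal data with $\Omega(M)$ generated by $M$. For $n\ge r+1$, the following are equivalent:
\begin{itemize}
\item[(a)] every datum having a gluing with $\Omega(H)$ to order $n$ has a gluing with $\Omega(H)$;
\item[(b)] $\CO^m=0$ for all $m>n$.
\end{itemize}
Such an $n$ exists if and only if $\Tor_3^\Lambda(\C,\C)$ vanishes in all sufficiently large degrees.
\end{corol}

\begin{proof}
Combine Corollary~\ref{finite}, Theorem~\ref{sharp} and Lemma~\ref{obs}(b).
\end{proof}

By Example~\ref{one}, second order is therefore insufficient already for the one-dimensional calculus on $\Z_3$. We finish with a fibre for which no order is sufficient. The Lie superalgebra in it is modelled on examples of Lemaire \cite{Lem}.

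\begin{example}
Let $H=\C[x_1,x_2,y_1,y_2,v]$ with primitive generators. Let $\CQ$ be the ideal generated by all cubic monomials and the seven quadrics
\[
x_iy_j\quad(i,j=1,2),\qquad(x_1-y_1)v,\qquad x_2v,\qquad y_2v .
\]
This defines a bicovariant calculus of dimension $5+15-7=13$ on $\C^5$. For its maximal prolongation, $\CO^n\ne0$ for infinitely many $n$. So the existence of a gluing cannot be decided at any fixed finite order.
\end{example}

\begin{proof}
The algebra $\Lambda$ is also graded by polynomial degree, which is at least the form degree. The part where the two degrees agree is a subalgebra $\Lambda'$ complementary to an ideal. So $\Tor_3$ of $\Lambda'$ is a direct summand of $\Tor_3$ of $\Lambda$. For linear polynomials $u,u'$ we have $\rho_2(uu')=u\tens u'+u'\tens u$. Hence $\Lambda'$ is the enveloping algebra of the Lie superalgebra $\mathfrak g$ with five odd generators and relations
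\[
[x_i,y_j]=[x_1-y_1,v]=[x_2,v]=[y_2,v]=0 .
\]

Grade $\mathfrak g$ by the number of occurrences of $v$. Then $\mathfrak g_0$ is the product of the free Lie superalgebras on $U_x=\langle x_1,x_2\rangle$ and $U_y=\langle y_1,y_2\rangle$. The $\mathfrak g_0$-module $\mathfrak g_1$ is generated by $v$, with relations $(x_1-y_1)v=x_2v=y_2v=0$. These relations give
\[
y_1x_1^kv=(-1)^kx_1^{k+1}v,\qquad x_2x_1^kv=\pm y_1^kx_2v=0,\qquad y_2x_1^kv=0 .
\]
Conversely these formulae define a module, so the elements $x_1^kv$, $k\ge0$, form a basis of $\mathfrak g_1$.

The Chevalley--Eilenberg complex identifies the part of $H_3(\mathfrak g)$ linear in $v$ with $H_2(\mathfrak g_0,\mathfrak g_1)$. The tensor product of the standard resolutions for the two free factors computes the latter as the kernel of the map
\[
U_x\tens U_y\tens\mathfrak g_1\to(U_x\oplus U_y)\tens\mathfrak g_1
\]
given by the actions of $U_y$ and $U_x$. This kernel contains $x_2\tens y_2\tens x_1^kv$ for every $k\ge0$. Thus $\Tor_3^n\ne0$ for all $n\ge3$. By Lemma~\ref{obs}(b), no two consecutive spaces $\CO^n,\CO^{n+1}$ with $n\ge3$ both vanish, and Corollary~\ref{exact} applies.
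\end{proof}

\begin{thebibliography}{99}\itemsep 1pt

\bibitem{ASS} A. Ardizzoni, P. Saracco and D. \c Stefan. PBW-deformations of graded rings. arXiv:1710.04444.

\bibitem{BeMa} E.J. Beggs and S. Majid. {\em Quantum Riemannian Geometry}. Springer, 2020.

\bibitem{Bha} A. Bhattacharjee. Differential calculus on Hopf--Galois extension via the \Dur{} braiding. arXiv:2601.17760.

\bibitem{BG} A. Braverman and D. Gaitsgory. Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type. {\em J. Algebra} 181 (1996), 315--328.

\bibitem{Brz} T. Brzezi\'nski. Remarks on bicovariant differential calculi and exterior Hopf algebras. {\em Lett. Math. Phys.} 27 (1993), 287--300.

\bibitem{BM98} T. Brzezi\'nski and S. Majid. Quantum differentials and the $q$-monopole revisited. {\em Acta Appl. Math.} 54 (1998), 185--232. arXiv:q-alg/9706021.

\bibitem{Cac21} B. \Cac. Classical gauge theory on quantum principal bundles. arXiv:2108.13789.

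\bibitem{Cac23} B. \Cac. Geometric foundations for classical $U(1)$-gauge theory on noncommutative manifolds. arXiv:2301.01749.

\bibitem{CS} T. Cassidy and B. Shelton. PBW-deformation theory and regular central extensions. {\em J. Reine Angew. Math.} 610 (2007), 1--12.

\bibitem{DGH} L. D\k{a}browski, H. Grosse and P.M. Hajac. Strong connections and Chern--Connes pairing in the Hopf--Galois theory. {\em Commun. Math. Phys.} 220 (2001), 301--331.

\bibitem{DLW} A. Del Donno, E. Latini and T. Weber. On the \Dur{} approach to quantum principal bundles. arXiv:2404.07944.

\bibitem{DLW2} A. Del Donno, E. Latini and T. Weber. Gauge transformations on quantum principal bundles. arXiv:2505.10193.

\bibitem{Doi} Y. Doi. Algebras with total integrals. {\em Comm. Algebra} 13 (1985), 2137--2159.

\bibitem{Dur94} M. \Dur. On differential structures on quantum principal bundles. arXiv:q-alg/9412004.

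\bibitem{Dur97} M. \Dur. Geometry of quantum principal bundles II. {\em Rev. Math. Phys.} 9 (1997), 531--607.

\bibitem{Hec} I. Heckenberger. Classification of left-covariant differential calculi on the quantum group $SL_q(2)$. arXiv:math/0006211.

\bibitem{Lem} J.-M. Lemaire. {\em Alg\`ebres connexes et homologie des espaces de lacets}. Lecture Notes in Math. 422, Springer, 1974.

\bibitem{Scha} P. Schauenburg. Differential-graded Hopf algebras and quantum group differential calculi. {\em J. Algebra} 180 (1996), 239--286.

\bibitem{SS} P. Schauenburg and H.-J. Schneider. On generalized Hopf Galois extensions. {\em J. Pure Appl. Algebra} 202 (2005), 168--194.

\bibitem{Schn} H.-J. Schneider. Principal homogeneous spaces for arbitrary Hopf algebras. {\em Israel J. Math.} 72 (1990), 167--195.

\bibitem{Wor} S.L. Woronowicz. Differential calculus on compact matrix pseudogroups (quantum groups). {\em Commun. Math. Phys.} 122 (1989), 125--170.

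\end{thebibliography}

\end{document}
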